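\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Equivalence of ensembles for multi-species zero-range invariant measures with arbitrary tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stationary product measures of particle systems with any number of conserved species. We show that the ensembles are equivalent in specific relative entropy at all positive densities, condensed ones included, as soon as a grand-canonical measure exists. This removes the tail regularity from Grosskinsky's two-species theorem. In the same generality we determine how strong the equivalence is on $L$ sites. Given the $O(\sqrt L)$ sites with more than $\sqrt L$ particles, the rest of the system has total relative entropy of order $\log L$ with respect to a truncated grand-canonical measure, and any $o(L)$ of its sites follow that measure in total variation. Without conditioning, windows of $o(L^{2/3})$ sites are asymptotically mixtures of such measures. The exponents $1/2$ and $2/3$ are optimal, and without truncation there is no general rate of convergence.
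\end{abstract}

\textbf{keywords.} zero-range process; equivalence of ensembles; condensation; relative entropy; finite de Finetti theorem

\section{Introduction}

In a zero-range process particles hop at rates determined by the content of the site they leave, and a site can hold arbitrarily many of them \cite{spitzer}. For suitable rates the stationary state condenses. Beyond a critical density, additional particles gather on a vanishing fraction of the lattice while the background stays critical \cite{evans,jmp,gss}. With several species this mechanism produces a richer phase diagram \cite{eh}. Its rigorous basis is a theorem of Grosskinsky \cite{g08}, which we extend and sharpen here.

A positive weight $w$ on $\N^d$, where $d$ is the number of species, defines canonical measures $\pi_{L,N}$ with $N\in\N^d$ particles on $L$ sites, and grand-canonical product measures $\nu_\mu^L$ with chemical potential $\mu\in\R^d$. Legendre duality assigns a chemical potential $\Mb(\rho)$ to each density $\rho$. For $d=2$, Theorem 3.1 of \cite{g08} states that the relative entropy satisfies
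\begin{equation}\label{eoe}
\frac1L\,H\big(\pi_{L,N_L}\,\big|\,\nu^L_{\Mb(\rho)}\big)\to0
\qquad\text{whenever } N_L/L\to\rho\in(0,\infty)^d .
\end{equation}
It assumes that $w$ is exponentially bounded and has a regular tail: in every direction $e$, $r^{-1}\log w(re)$ must converge as $r\to\infty$, and the limit must be continuous in $e$. The proof puts the excess particles on one or two sites and uses the regularity to bound the weight of these sites. Section 5.3 of \cite{g08} suggests that some assumption of this kind is unavoidable.

Later progress mostly concerns $d=1$; see \cite{cg} for a review. Janson \cite{janson} obtained the limit of finite marginals and the exponential order of the partition function for arbitrary weights, which gives (\ref{eoe}) for $d=1$. For power laws and certain stretched exponentials, Armend\'ariz and Loulakis \cite{al} proved that all sites but the largest are close to the critical product measure in total variation; see \cite{agl,bby} for refinements. Outside the condensed phase, windows of $o(L)$ sites are covered under moment conditions by the conditional limit theorems of \cite{df,dz}, and fixed windows are covered for all $d$ and all tails by the strong ratio theorem of \cite{adg}. In the condensed phase with $d\ge2$ there are results for particular models, such as \cite{ht}, but we know of no general theorem beyond \cite{g08}. We also know of no quantitative result in that phase for arbitrary tails, even when $d=1$. We prove the following.

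\begin{itemize}
\item[1.] The equivalence (\ref{eoe}) holds for every $d$ and every weight that admits a grand-canonical measure. It extends to finite-range interactions with empty boundary conditions.
\end{itemize}
This is a local form of Cram\'er's theorem, and taken alone it could also be reached by the subadditivity method of Ruelle and Lanford \cite{ruelle,lanford}. The harder question is whether a strong equivalence like that of \cite{df,al} survives for arbitrary tails. For the measures $\nu_\mu$ we show that it does not: approximation can fail on windows that grow arbitrarily slowly. The answer changes once occupation numbers are truncated and the chemical potential is adjusted to the background density.

\begin{itemize}
\item[2.] For every such weight, the sites with at most $K$ particles have total relative entropy $O(\log L+K^2/L)$ with respect to a truncated grand-canonical measure. For $K=\sqrt L$, any $o(L)$ of them follow that measure in total variation. Any $o(L^{2/3})$ sites of the unconditioned system follow a mixture of such measures. The entropy bound and both exponents are optimal.
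\end{itemize}
The main tool is a local estimate for sums of bounded lattice vectors which remains valid when the summands are too large for a local limit theorem. It combines Esseen's Fourier method for concentration functions \cite{esseen} with the extraction of a Bernoulli part \cite{dm}. Truncating before tilting is a classical device \cite{nagaev}, conditioning on the large occupation numbers is standard for random allocations \cite{janson}, and a truncated product law serves as background for superexponential single-species weights in \cite{kim}. The use of relative entropy follows \cite{csiszar,gss,g08}.

Section 2 introduces the ensembles. The results are stated in Section 3, which also contains a single-site condensation result for multivariate power laws, and they are proved in Section 4. Section 5 applies them to zero-range processes.

\section{Preliminaries}

\subsection{Canonical and grand-canonical measures}

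Let $d\ge1$ and $\N=\{0,1,\dots\}$. We write $|k|=\sum_i|k_i|$, $\|k\|$ for the Euclidean norm, $e_i$ for the unit vectors, and $a_L\ll b_L$ for $a_L/b_L\to0$. Fix $w:\N^d\to(0,\infty)$. For a configuration $\eta\in(\N^d)^L$ put $\Sigma_L(\eta)=\sum_x\eta(x)$. The \emph{canonical measure} with $N\in\N^d$ particles is
\begin{equation}
\pi_{L,N}(\eta)=\frac1{Z_{L,N}}\prod_{x=1}^L w(\eta(x))\,\mathbf 1\{\Sigma_L(\eta)=N\}.
\end{equation}
For a cutoff $K\in[0,\infty]$ and $\mu\in\R^d$ define
\begin{equation}
z_K(\mu)=\sum_{|k|\le K}w(k)e^{\mu\cdot k},\qquad
\nu_{\mu,K}(k)=\frac{w(k)e^{\mu\cdot k}}{z_K(\mu)}\,\mathbf 1\{|k|\le K\},
\end{equation}
the latter when $z_K(\mu)<\infty$, and let $p_K=\log z_K$. We drop the index $K$ when it is infinite. The products $\nu_\mu^L$ are the \emph{grand-canonical measures}, and the $\nu_{\mu,K}^L$ are their \emph{truncations}. Our only standing assumption is
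\begin{equation}\label{bound}
w(k)\le\xi^{1+|k|}\qquad\text{for some }\xi<\infty\text{ and all }k\in\N^d .
\end{equation}
It is equivalent to $z(\mu)<\infty$ for some $\mu$, so without it there is no grand-canonical ensemble.

Let $H(P|Q)=\sum P\log(P/Q)$ and $\tv(P,Q)=\sup_A|P(A)-Q(A)|$. If $P$ is an exchangeable law on $m$ sites, $P^{(n)}$ denotes its marginal on $n\le m$ sites. We use the identity $H(Q(\,\cdot\,|A)\,|\,Q)=-\log Q(A)$, Pinsker's inequality $2\tv^2\le H$, and the following consequence of the superadditivity of relative entropy with respect to product measures \cite{csiszar}:
\begin{equation}\label{super}
H(P^{(n)}|q^n)\le\frac{H(P|q^m)}{\lfloor m/n\rfloor}\le\frac{2n}m\,H(P|q^m).
\end{equation}

\subsection{Properties of grand-canonical measures}

The entropy density with cutoff $K$ is
\begin{equation}\label{legendre}
s_K(\rho)=\sup_{\mu\in\R^d}\big(\mu\cdot\rho-p_K(\mu)\big),\qquad s=s_\infty .
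\end{equation}

\begin{lemma}\label{convex}
Let $B\subset(0,\infty)^d$ be compact. There are constants $K_0\ge d$ and $C$ such that for $\rho\in B$ and $K\in[K_0,\infty]$ the supremum in (\ref{legendre}) is attained at a unique point $M_K(\rho)$, and
\begin{equation}\label{compact}
|M_K(\rho)|+|p_K(M_K(\rho))|\le C .
\end{equation}
For finite $K$ the measure $\nu_{M_K(\rho),K}$ has mean $\rho$. The functions $\Mb:=M_\infty$ and $s$ are continuous, and $M_K\to\Mb$, $s_K\to s$ uniformly on $B$ as $K\to\infty$.
\end{lemma}

It follows that $\nu_{M_K(\rho),K}\to\nu_{\Mb(\rho)}$ pointwise. By Fatou's lemma the mean $R_c(\rho)$ of the limit is at most $\rho$ in each coordinate. In particular it is finite, so $\Mb$ is the map of \cite{g08}. The density $\rho$ is \emph{condensed} if $R_c(\rho)\ne\rho$.

\section{Main Results}

Throughout, $B\subset(0,\infty)^d$ is an arbitrary compact set.

\subsection{Equivalence of ensembles}

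Since $\pi_{L,N}$ is $\nu_\mu^L$ conditioned on $\{\Sigma_L=N\}$, we have
\begin{equation}\label{forms}
H(\pi_{L,N}|\nu_\mu^L)=-\log\nu_\mu^L(\Sigma_L=N)=Lp(\mu)-\mu\cdot N-\log Z_{L,N}.
\end{equation}
Let $H_{L,N}$ be the value at $\mu=\Mb(N/L)$, which is the smallest one.

\begin{theorem}\label{main}
There is $C=C(w,B)$ such that for $N/L\in B$ and $C\le K\le L/C$,
\begin{equation}\label{mainbound}
H_{L,N}\le L\,(s_K-s)(N/L)+\frac d2\log(KL)+C\Big(1+\frac{K^2}L\Big).
\end{equation}
In particular $H_{L,N}=o(L)$ uniformly in $N/L\in B$, and (\ref{eoe}) holds for every $\rho\in(0,\infty)^d$.
\end{theorem}

\begin{corollary}\label{local}
Let $N_L/L\to\rho\in(0,\infty)^d$. Then $\pi^{(n)}_{L,N_L}\to\nu^n_{\Mb(\rho)}$ in total variation for every fixed $n$, and
\[
\frac1L\log Z_{L,N_L}\to-s(\rho),\qquad
\frac{Z_{L,N_L-e_i}}{Z_{L,N_L}}\to e^{\Mb_i(\rho)} .
\]
\end{corollary}

Because no regularity is needed, a whole block of sites can be treated as one site. This gives an extension to weights that are not of product form, a problem raised in Section 6 of \cite{g08}. Let $W>0$ be a function of the configuration on $\{0,\dots,r\}^D$ with $W(0)=1$ and $W(\zeta)\le\xi^{\sum_x|\zeta(x)|}$. Extend a configuration $\eta$ on $\{1,\dots,\ell\}^D$ by zero and give it the weight $\prod_{x\in\Z^D}W(\eta(x+\cdot))$. Denote the resulting ensembles by $\pi^W_{\ell,N}$ and $\nu^W_{\ell,\mu}$, and their partition functions by $Z^W_{\ell,N}$ and $z^W_\ell(\mu)$.

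\begin{corollary}\label{gibbs}
The pressure $p^W=\lim_\ell\ell^{-D}\log z^W_\ell$ exists in $[0,\infty]$. For each $\rho\in(0,\infty)^d$ the function $\mu\cdot\rho-p^W(\mu)$ has a maximizer, and every maximizer $\mu$ satisfies
\[
\ell^{-D}H\big(\pi^W_{\ell,N_\ell}\,\big|\,\nu^W_{\ell,\mu}\big)\to0\qquad\text{whenever }N_\ell/\ell^D\to\rho .
\]
\end{corollary}

\subsection{Properties of the background phase}

We return to product weights. For a finite cutoff $K$, call $\cC=\{x:|\eta(x)|>K\}$ the \emph{condensate} and its complement the \emph{background}. Under $\pi_{L,N}$ we always have $|\cC|\le|N|/K$. Let $\cF_K$ be the $\sigma$-algebra generated by $\cC$ and the values of $\eta$ on $\cC$. It determines the volume and the particle numbers of the background,
\[
L'=L-|\cC|,\qquad N'=N-\sum_{x\in\cC}\eta(x).
\]
Let $\hat\pi$ be the conditional law of the background given $\cF_K$, and put $\hat\mu=M_K(N'/L')$.

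\begin{theorem}\label{bulk}
There is $C=C(w,B)$ such that the following holds for $N/L\in B$ and $C\le K\le L/C$. On an event $G\in\cF_K$ with $\pi_{L,N}(G)\ge1-e^{-L/C}$ we have $L'\ge L/2$, $\hat\mu$ is well defined, and
\begin{align}
\frac d2\log L-C\le H\big(\hat\pi\,\big|\,\nu^{L'}_{\hat\mu,K}\big)&\le\frac d2\log(KL)+C\Big(1+\frac{K^2}L\Big),\label{total}\\
H\big(\hat\pi^{(n)}\,\big|\,\nu^n_{\hat\mu,K}\big)&\le C\,\frac nL\Big(1+\frac{K^2}L\Big)\qquad\text{for }n\le L'/2 .\label{marginal}
\end{align}
Moreover, for all $\delta>0$,
\begin{equation}\label{shift}
\pi_{L,N}\big(G\cap\{|\hat\mu-\Mb(N/L)|\ge\delta\}\big)\le\exp\big(H_{L,N}-\delta^2L/C\big).
\end{equation}
\end{theorem}

By (\ref{shift}) and Theorem \ref{main}, $\hat\mu\to\Mb(\rho)$ in probability as $N/L\to\rho$, for every admissible choice of cutoffs. For $K=\sqrt L$ only $O(\sqrt L)$ sites are set aside. The total relative entropy of the rest is then of exact order $\log L$, compared with $o(L)$ in (\ref{eoe}), and $n$ background sites are within $O(\sqrt{n/L})$ of a product measure in total variation.

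A window of sites fixed in advance may meet the condensate. Balancing this risk against (\ref{marginal}) gives a finite de Finetti theorem of the type in \cite{df}, with no moment assumptions.

\begin{theorem}\label{window}
There is $C=C(w,B)$ such that for $L\ge C$, $N/L\in B$ and $1\le n\le L^{2/3}$,
\[
\tv\Big(\pi^{(n)}_{L,N},\int\nu^n_{\mu,K}\,\gamma(d\mu)\Big)\le C\Big(\frac n{L^{2/3}}\Big)^{3/4}.
\]
Here $K=n^{1/4}L^{1/2}$, and $\gamma$ is the law of $\hat\mu$ given $G$.
\end{theorem}

\subsection{Optimality}

A single family of weights shows that these results cannot be improved in general. It is a variant of the irregular example in Section 5.3 of \cite{g08}. For $d=1$ and $I\subset\{2,3,\dots\}$ put
\begin{equation}\label{spikes}
w_I(k)=k^{-3}\quad\text{for }k\in I,\qquad w_I(k)=e^{-k^2}\quad\text{for }k\notin I .
\end{equation}

\begin{theorem}\label{sharp}
\textup{(a)} Let $\epsilon_L\to0$ and $1\ll n_L\le L$. There are a set $I$ and a subsequence along which $H_{L,2L}\ge\epsilon_LL$, and the total variation distance from $\pi^{(n_L)}_{L,2L}$ to the set of all mixtures of the measures $\nu_\mu^{n_L}$ tends to $1$.

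\textup{(b)} Let $K=K_L$ and $n=n_L$ be integers with $\sqrt L\ll K\ll L$ and $L^2/K^2\ll n\le L$. There are a set $I$, a subsequence, and particle numbers with $N/L\to2$, along which $\pi_{L,N}(\cC=\emptyset)\to1$ and, on this event,
\begin{equation}\label{lower}
H\big(\hat\pi\,\big|\,\nu^L_{\hat\mu,K}\big)\ge\frac{K^2}{40L},\qquad
\tv\big(\hat\pi^{(n)},\nu^n_{\hat\mu,K}\big)\to1 .
\end{equation}
If also $n\gg K$, then the distance from $\pi^{(n)}_{L,N}$ to the set of all mixtures of the measures $\nu^n_{\mu,K'}$, over both $\mu$ and $K'\le\infty$, tends to $1$.
\end{theorem}

By (a), no general rate holds in (\ref{eoe}) and the truncation is necessary. By (b), the term $K^2/L$ in (\ref{total}) is sharp, and so is the range $n\ll L^2/K^2$ given by (\ref{marginal}). In particular, no cutoff $\sqrt L\ll K\ll L$ works for all $n\ll L$. Taking $K=\lfloor L^{2/3}\rfloor$ shows that the approximation in Theorem \ref{window} can fail for any given $n\gg L^{2/3}$, whatever mixture is used. Section 5.3 carries this over to $d\ge2$.

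\subsection{Properties of the condensed phase}

In the examples of Theorem \ref{sharp}(b) the excess mass is spread over order $L/K$ sites, so condensation on one site does require assumptions on the tail. For several species it was left open in \cite{g08}. For multivariate power laws the one-big-jump argument behind \cite{al} goes through.

\begin{proposition}\label{single}
Let $N_L/L\to\rho$ and $\nu=\nu_{\Mb(\rho)}$, and suppose that $a=\rho-R_c(\rho)\in(0,\infty)^d$. Assume, for some $b>d+1$ and $\kappa>0$, that $\nu(k)=O(|k|^{-b})$ and that $L^b\nu(k_L)\to\kappa$ whenever $k_L/L\to a$. Then
\[
H(\pi_{L,N_L}|\nu^L)=(b-1)\log L-\log\kappa+o(1).
\]
After deleting a site that maximizes $|\eta(x)|$, the law of the other sites is within $o(1)$ of $\nu^{L-1}$ in total variation. In particular, $\eta(x)/L\to a$ in probability at the deleted site.
\end{proposition}

\section{Proofs}

The positive constants $c$ and $C$ may change from line to line.

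\subsection{Proofs of Section 2}

\begin{proof}[Proof of Lemma \ref{convex}]
Write $F_{K,\rho}(\mu)=p_K(\mu)-\mu\cdot\rho$ and choose an integer $K_0\ge d$ with $K_0>\max_B|\rho|$. Then $B$ lies in the interior of the simplex with vertices $0,K_0e_1,\dots,K_0e_d$. Keeping only these vertices in the sum $z_K$ gives
\begin{equation}\label{coercive}
F_{K,\rho}(\mu)\ge c|\mu|-C\qquad\text{for }K\ge K_0,\ \rho\in B .
\end{equation}
By (\ref{bound}) there is a fixed $\mu^0$ with $F_{K,\rho}(\mu^0)\le C$. The function $F_{K,\rho}$ is lower semicontinuous by Fatou's lemma, and strictly convex where finite by H\"older's inequality. Hence it has a unique minimizer, and this satisfies (\ref{compact}). For finite $K$ the gradient vanishes there, which says that the mean is $\rho$.

Now let $\rho_j\to\rho$ in $B$ and $K_j\to\infty$, where $K_j=\infty$ is allowed. Pass to a subsequence along which $\mu_j=M_{K_j}(\rho_j)$ converges to some $\mu$. For each finite $K$,
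\[
F_{K,\rho}(\mu)\le\liminf_jF_{K_j,\rho_j}(\mu_j),\qquad
\limsup_jF_{K_j,\rho_j}(\mu_j)\le\lim_jF_{\infty,\rho_j}(\Mb(\rho))=-s(\rho).
\]
Letting $K\to\infty$ yields $F_{\infty,\rho}(\mu)\le-s(\rho)$. Thus $\mu=\Mb(\rho)$ and $s_{K_j}(\rho_j)\to s(\rho)$. This gives both continuity and uniform convergence.
\end{proof}

\subsection{A local estimate}

For a positive semidefinite $d\times d$ matrix $\Gamma$ put $V(\Gamma)=\int_{\|u\|\le1}e^{-u\cdot\Gamma u}\,du$. This is decreasing in $\Gamma$, and a change of variables shows that
\begin{equation}\label{doubling}
V(\lambda\Gamma)\ge\lambda^{-d/2}V(\Gamma)\qquad\text{for }\lambda\ge1 .
\end{equation}
The first lemma says that, on the scale of the summands, the mean of a sum is nearly its most likely location.

\begin{lemma}\label{ball}
There are constants $R$ and $C$, depending only on $d$, with the following property. Let $T$ be a sum of $n$ i.i.d.\ centred vectors of norm at most $\tau$ and covariance $\Gamma$, and let $V=V(n\Gamma/\tau^2)$. Then
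\[
\sup_y\PP(\|T-y\|\le\tau)\le CV,\qquad \PP(\|T\|\le R\tau)\ge V/C .
\]
\end{lemma}

\begin{proof}
By scaling we may take $\tau=1$. Let $h=\psi*\psi$, where $\psi\ge0$ is smooth, even, not identically zero, and supported in $\{\|u\|\le1/2\}$. The function $g(x)=\int h(u)e^{iu\cdot x}du$ is nonnegative and rapidly decreasing, and $g\ge c$ on the unit ball.

Let $\varphi$ be the characteristic function of a summand $Y$. For $0<\delta\le1/2$ put $Q(u)=n\delta^2\,u\cdot\Gamma u/2$. If $\|u\|\le1$ then $\E|u\cdot Y|^3\le u\cdot\Gamma u\le1$, so Taylor expansion of $\varphi$ and of the logarithm gives
\[
\varphi(\delta u)^n=e^{-Q(u)(1+\theta(u))},\qquad|\theta(u)|\le\delta/3+\delta^2+\delta^3/3\le\delta .
\]
Consequently
\begin{equation}\label{cf}
|\varphi(\delta u)^n|\le e^{-Q/2},\qquad
|\varphi(\delta u)^n-e^{-Q}|\le\delta Qe^{-Q/2}\le2\delta e^{-Q/4}.
\end{equation}
Put $V_1=\int_{\|u\|\le1}e^{-Q/4}du$. Since $h\ge c$ on a ball about $0$ of some radius $r\le1/2$, rescaling by $r$ gives $\int he^{-Q}\ge c_1V_1$, where $c_1$ does not depend on $\delta$. Fix $\delta$ with $2\delta\sup h\le c_1/2$. By (\ref{doubling}), $V_1$ and $V$ then agree up to constant factors.

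From $\E g(\delta(T-y))=\int h(u)e^{-i\delta u\cdot y}\varphi(\delta u)^ndu$ and (\ref{cf}) we obtain
\[
\sup_y\E g(\delta(T-y))\le CV_1,\qquad \E g(\delta T)\ge c_1V_1/2 .
\]
The first inequality proves the first claim. Cover $\{\|x\|>R\}$ by a grid of unit balls and apply that claim to each. By the decay of $g$, $\E[g(\delta T);\|T\|>R]\le c_1V_1/4$ if $R$ is large. Since $g$ is bounded, the second claim follows.
\end{proof}

\begin{proposition}\label{harnack}
Let $0<\epsilon\le1/2$ and $A\ge1$. There is $C=C(d,\epsilon,A)$ such that the following holds for $1\le K\le L/C$. Let $q$ be a probability measure on $\{k\in\N^d:|k|\le K\}$ with $q\ge2^{-d}\epsilon$ on $\{0,1\}^d$. Suppose its mean is $N/L$, where $N\in\N^d$ and $|N|\le AL$. Then the sums $S_n$ of $n$ independent samples from $q$ satisfy
\begin{align}
&\max_y\PP(S_n=y)\le e^{C(1+K^2/L)}\,\PP(S_L=N)\qquad\text{for }L/2\le n\le L,\label{ratio}\\
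&(KL)^{-d/2}e^{-C(1+K^2/L)}\le\PP(S_L=N)\le CL^{-d/2}.\label{point}
\end{align}
\end{proposition}

\begin{proof}
By the choice of $C$ we may assume that $L$ is large and $K/L$ is small. Let $\Gamma$ be the covariance of $q$, and put $\tau=2K+\sqrt L$ and $V_0=V(L\Gamma/\tau^2)$.

\emph{Upper bound.} On $[-\pi,\pi]^d$ the characteristic function $\varphi$ of $q$ satisfies
\[
1-|\varphi(t)|^2=\sum_{k,l}q(k)q(l)\big(1-\cos(t\cdot(k-l))\big)\ge c\|t\|^2 ,
\]
as we see by keeping the pairs $(e_i,0)$. Let $j=\lfloor L/8\rfloor$, so that $n-2j\ge L/4$, and let $\tilde S_j$ be an independent copy of $S_j$. Fourier inversion gives
\[
\PP(S_n=y)\le\int_{\R^d}|\varphi(t)|^{2j}e^{-cL\|t\|^2}dt
=CL^{-d/2}\,\E\exp\Big(-\frac{\|S_j-\tilde S_j\|^2}{4cL}\Big).
\]
By Lemma \ref{ball} and (\ref{doubling}), $S_j-\tilde S_j$ lies in any given ball of radius $\sqrt L\le\tau$ with probability at most $CV_0$. Summing over a grid of such balls, we get
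\begin{equation}\label{up}
\max_y\PP(S_n=y)\le CL^{-d/2}V_0 .
\end{equation}

\emph{Lower bound.} Write $q=\epsilon u+(1-\epsilon)q'$, where $u$ is uniform on $\{0,1\}^d$. The probability measure $q'$ has mean of norm at most $2A$, and its covariance satisfies $\Gamma'\le2\Gamma$. In law, $S_L=U_m+S'_{L-m}$. Here $m$ is binomial with parameters $L$ and $\epsilon$, and given $m$ the two terms are independent sums of samples from $u$ and from $q'$.

With probability at least $3/4$ we have $|m-\epsilon L|\le\sqrt L$. Fix such an $m$. Then $\|\E U_m+\E S'_{L-m}-N\|\le C\sqrt L$. By Lemma \ref{ball} and (\ref{doubling}),
\[
\PP\big(\|S'_{L-m}-\E S'_{L-m}\|\le R\tau\big)\ge cV(2L\Gamma/\tau^2)\ge cV_0 .
\]
On this event the integer vector $v=N-S'_{L-m}$ satisfies $\|v-\E U_m\|\le C\tau\le m/4$. The coordinates of $U_m$ are independent symmetric binomials, so Stirling's formula gives
\[
\PP(U_m=v)\ge cm^{-d/2}\exp\big(-4\|v-\E U_m\|^2/m\big)\ge cL^{-d/2}e^{-C\tau^2/L}
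\]
for each such $v$. Therefore
\begin{equation}\label{down}
\PP(S_L=N)\ge L^{-d/2}e^{-C(1+K^2/L)}V_0 .
\end{equation}

The factor $V_0$ cancels between (\ref{up}) and (\ref{down}), which proves (\ref{ratio}). The upper bound in (\ref{point}) follows from (\ref{up}) because $V_0\le C$. Finally, $\E\|S_L-N\|^2\le AKL$. So with probability at least $1/2$, $S_L$ lies in a fixed set of $C(KL)^{d/2}$ lattice points, and $\max_y\PP(S_L=y)\ge c(KL)^{-d/2}$. Together with (\ref{ratio}) this gives the lower bound in (\ref{point}).
\end{proof}

By (\ref{compact}), the proposition applies to $q=\nu_{M_K(N/L),K}$ for all $N/L\in B$ and $K_0\le K\le L/C$, with $\epsilon$ and $A$ depending only on $w$ and $B$.

\subsection{Proof of the equivalence of ensembles}

\begin{proof}[Proof of Theorem \ref{main}]
Keeping only the configurations with $\max_x|\eta(x)|\le K$, we have
\[
Z_{L,N}\ge e^{-Ls_K(N/L)}\,\nu^L_{M_K(N/L),K}(\Sigma_L=N).
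\]
By (\ref{forms}), $H_{L,N}=-Ls(N/L)-\log Z_{L,N}$, so (\ref{point}) gives (\ref{mainbound}). Divide by $L$, let $L\to\infty$ and then $K\to\infty$. Lemma \ref{convex} shows that $H_{L,N}/L\to0$ uniformly. The quantity in (\ref{eoe}) equals
\[
H_{L,N_L}/L+s(N_L/L)+p(\Mb(\rho))-\Mb(\rho)\cdot N_L/L ,
\]
and this tends to $0$ because $s$ is continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
The marginals converge by (\ref{eoe}), (\ref{super}) and Pinsker's inequality. The limit of $L^{-1}\log Z_{L,N_L}$ follows from (\ref{forms}). For the ratio, use the convergence of one-site marginals in
\[
\frac{\pi_{L+1,N}(\eta(1)=e_i)}{\pi_{L+1,N}(\eta(1)=0)}=\frac{w(e_i)}{w(0)}\,\frac{Z_{L,N-e_i}}{Z_{L,N}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{gibbs}]
We use the packing argument of \cite{ruelle}. A cube of side $\ell\ge b$ contains $m=\lfloor(\ell+r)/(b+r)\rfloor^D$ cubes of side $b$, separated by corridors of width $r$. If all particles lie in the small cubes, the weight factorizes. Hence
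\begin{equation}\label{pack}
z^W_\ell\ge(z^W_b)^m,\qquad Z^W_{\ell,N}\ge Z_{m,N}[w_b],
\end{equation}
where $Z_{m,N}[w_b]$ is the partition function of the single-site weight $w_b(k)=Z^W_{b,k}>0$.

Put $P_\ell=(\ell+r)^{-D}\log z^W_\ell\ge0$. The first inequality in (\ref{pack}) shows that $P_\ell\to\sup_bP_b=p^W$, and that $P_b$ increases along $b+r=2^j$. The bound on $W$ makes $p^W$ finite at some point. Thus $w_b$ satisfies (\ref{bound}), and Corollary \ref{local} gives
\[
\liminf_\ell\,\ell^{-D}\log Z^W_{\ell,N_\ell}\ge\min_\mu\big(P_b(\mu)-\mu\cdot\rho\big).
\]
Along $b+r=2^j$ these minima increase to some $\alpha\le\inf_\mu(p^W(\mu)-\mu\cdot\rho)$. The sets $\{\mu:P_b(\mu)-\mu\cdot\rho\le\alpha\}$ are nonempty and nested. They are compact by lower semicontinuity and (\ref{coercive}). A common point minimizes $p^W(\mu)-\mu\cdot\rho$, and the minimum is $\alpha$. For any minimizer $\mu$ we have $\log z^W_\ell(\mu)\le(\ell+r)^Dp^W(\mu)<\infty$, and therefore
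\[
0\le H(\pi^W_{\ell,N_\ell}|\nu^W_{\ell,\mu})=\log z^W_\ell(\mu)-\mu\cdot N_\ell-\log Z^W_{\ell,N_\ell}\le o(\ell^D).\qedhere
\]
\end{proof}

\subsection{Proofs of Section 3.2}

\begin{proof}[Proof of Theorem \ref{bulk}]
Write $\bar\mu=\Mb(N/L)$ and $A=\max_B|\rho|$. By (\ref{compact}) there is $\alpha=\alpha(w,B)>0$ with $\nu_{\bar\mu}(e_i)\ge2\alpha$ for all $i$. Define
\[
G=\{N'_i\ge\alpha L\text{ for all }i\}.
\]
Under $\pi_{L,N}$, $N'_i$ is at least the number of sites with $\eta(x)=e_i$. By (\ref{forms}), $\pi_{L,N}\le e^{H_{L,N}}\nu^L_{\bar\mu}$. Hoeffding's inequality and Theorem \ref{main} now give
\[
\pi_{L,N}(G^c)\le d\,e^{H_{L,N}-2\alpha^2L}\le e^{-\alpha^2L}
\]
for large $L$. Note that $C\le K\le L/C$ forces both $K$ and $L$ to be large.

For $K\ge2A$ we have $L'\ge L/2$. So on $G$ the density $N'/L'$ lies in the fixed compact set $B'=\{\rho:\min_i\rho_i\ge\alpha,\ |\rho|\le2A\}$. By Lemma \ref{convex} for $B'$, $\hat\mu$ is well defined, and Proposition \ref{harnack} applies to $q=\nu_{\hat\mu,K}$ with $L',N'$ in place of $L,N$.

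The law $\hat\pi$ is $q^{L'}$ conditioned on $\{\Sigma_{L'}=N'\}$. Hence $H(\hat\pi|q^{L'})=-\log\PP(S_{L'}=N')$, and (\ref{point}) gives (\ref{total}). For $m=\lfloor L'/2\rfloor$, (\ref{ratio}) gives
\[
\frac{\hat\pi^{(m)}(\zeta)}{q^m(\zeta)}=\frac{\PP\big(S_{L'-m}=N'-\Sigma_m(\zeta)\big)}{\PP(S_{L'}=N')}\le e^{C(1+K^2/L)} .
\]
Thus $H(\hat\pi^{(m)}|q^m)\le C(1+K^2/L)$, and (\ref{marginal}) follows from (\ref{super}).

For (\ref{shift}) put $\bar q=\nu_{\bar\mu,K}$. On $G$, both $q$ and $\bar q$ are bounded below at $0,e_1,\dots,e_d$, and
\[
\hat\mu_i-\bar\mu_i=\log\frac{q(e_i)\,\bar q(0)}{q(0)\,\bar q(e_i)} .
\]
By Pinsker's inequality, $H(q|\bar q)\ge c|\hat\mu-\bar\mu|^2$. Under $\nu^L_{\bar\mu}$ and given $\cF_K$, the background has law $\bar q^{L'}$. Since $q$ is the exponential tilt of $\bar q$ with mean $N'/L'$, on $G$ we get
\begin{align*}
\nu^L_{\bar\mu}(\Sigma_L=N\,|\,\cF_K)&=\bar q^{L'}(\Sigma_{L'}=N')\\
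&=e^{-L'H(q|\bar q)}\,q^{L'}(\Sigma_{L'}=N')\le e^{-cL|\hat\mu-\bar\mu|^2}.
\end{align*}
Integrate this over $G\cap\{|\hat\mu-\bar\mu|\ge\delta\}$ with respect to $\nu^L_{\bar\mu}$, and divide by $\nu^L_{\bar\mu}(\Sigma_L=N)=e^{-H_{L,N}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{window}]
We have $\sqrt L\le K\le L^{2/3}$, so Theorem \ref{bulk} applies for large $L$, and $n\le L'/2$ on $G$. By exchangeability, a given set of $n$ sites meets $\cC$ with probability at most $n|N|/(KL)\le Cn/K$. When it does not, its conditional law given $\cF_K$ is $\hat\pi^{(n)}$. Averaging over $\cF_K$ and using (\ref{marginal}) with Pinsker's inequality, we bound the distance by
\[
e^{-L/C}+C\,\frac nK+C\,\frac{\sqrt n\,K}L\le C\,n^{3/4}L^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Remaining proofs of Section 3}

\begin{proof}[Proof of Theorem \ref{sharp}]
For every $I$ we have $z(0)<2$, and $\nu_0$ has mean less than $1$. If $I$ is finite, then $z$ is finite everywhere. If $I$ is infinite, then $z(\mu)<\infty$ exactly when $\mu\le0$.

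In both parts we build an infinite set $\{k_1<k_2<\cdots\}$ with $k_j\ge2^j$ recursively. At step $j$ we keep the finite set $I$ chosen so far fixed, let $L\to\infty$, and stop at a size $L_j$ at which all errors are below $1/j$. The elements added afterwards are taken larger than the particle number $N$ used at $L_j$. They do not change $\pi_{L_j,N}$, which depends only on $w(0),\dots,w(N)$. It is therefore enough to treat one step, with bounds on the product measures that are uniform in the later additions. Below, constants may depend on the finite set $I$.

\medskip
(a) For the weight $w_I$ let $\beta=\Mb(2)$. Then $\nu_\beta$ has mean $2$, so $\beta>0$. The bounded function $f=\mathbf 1_{\{1\}}-e^{\beta/2-1}\mathbf 1_{\{0\}}$ has positive mean under $\nu_\beta$. By Corollary \ref{local} for two sites and exchangeability, the average of $f$ over $n_L$ sites converges to this mean in $L^2(\pi_{L,2L})$.

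For any weight of the form (\ref{spikes}) and any $\mu\le0$, however, the mean of $f$ under $\nu_\mu$ is at most $-(e^{\beta/2}-1)/(2e)<0$. So the event that the average is positive has canonical probability tending to $1$, while its $\nu_\mu^{n_L}$-probability tends to $0$ uniformly. Also $\tv(\pi^{(1)}_{L,2L},\nu_\mu)\ge c$ for large $L$. By Pinsker's inequality and (\ref{super}), $H(\pi_{L,2L}|\nu^L_\mu)\ge cL\ge\epsilon_LL$ for large $L$, again uniformly.

\medskip
(b) The element added at this step is $K=K_L$. Let $v=w_I$, and consider the weight $w=w_{I\cup\{K\}}\ge v$. Let $z_0=\sum_lv(l)$, let $m_0\in(0,1)$ be the mean of $v/z_0$, and put $a=2-m_0$. Let $\theta=2K^{-1}\log K$, and let $m$ be the mean of the probability measure proportional to $v(l)e^{\theta l}$. Then $m\to m_0$. Define
\[
Y(l)=(l-m)\mathbf 1\{l\ne K\},\qquad D=\sum_{x=1}^LY(\eta(x)),\qquad J=|\{x:\eta(x)=K\}| .
\]
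Put $J_0=\lfloor aL/K\rfloor$, and let $N$ be an integer nearest to $Lm+(J_0+\frac12)(K-m)$. Then $N/L\to2$. Every configuration with $N$ particles has $D=N-Lm-J(K-m)$. Since $J$ is an integer, for large $L$
\begin{equation}\label{gap}
|D|\ge K/3\qquad\text{on }\{\Sigma_L=N\}.
\end{equation}
For a window of $n$ sites let $D_n$ and $J_n$ be the corresponding sum and count, and define
\[
E_1=\Big\{|D_n|\ge\frac{nK}{4L}\Big\},\qquad
E_2=\Big\{\eta\le K\text{ in the window},\ \frac a2\le\frac{KJ_n}n\le2a\Big\}.
\]

\emph{The canonical measure.} Placing $K$ particles on each of $J_0$ sites gives
\[
Z_{L,N}[w]\ge K^{-3J_0}\,Z_{L-J_0,\,N-J_0K}[v]=z_0^L\,e^{o(L)} .
\]
Here we used $J_0\log K=o(L)$ and Corollary \ref{local} for the fixed weight $v$ at density $m_0$. Since $\sum_lw(l)\to z_0$, the normalized weight $\nu_0=w/\sum_lw(l)$ satisfies $\nu_0^L(\Sigma_L=N)=e^{-o(L)}$. Events of exponentially small $\nu_0^L$-probability are therefore negligible under $\pi_{L,N}$.

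Under $\nu_0$ we have $\E Y\to0$ and $\E e^{Y^2/2}\le C$. Moreover $\nu_0^L(\cC\ne\emptyset)\le Le^{-K^2}$, and $K^2\gg L$. By the exponential Chebyshev inequality it follows that, for each $\delta>0$, with canonical probability tending to $1$,
\[
\cC=\emptyset,\qquad\sum_xY(\eta(x))^2\le CL,\qquad|D|\le\delta L .
\]
In particular $KJ/L\to a$ in probability.

By exchangeability we may draw the window uniformly at random. Given $\eta$, the variable $D_n$ then has mean $nD/L$ and variance at most $\frac nL\sum_xY(\eta(x))^2$. The assumption on $n$ says that $\sqrt n\ll nK/L$, so (\ref{gap}) gives $\pi_{L,N}(E_1)\to1$. Likewise, $J_n$ has conditional mean $nJ/L$ and variance at most $nJ/L$. If $n\gg K$, this gives $\pi_{L,N}(E_2)\to1$.

\emph{The product measures.} Fix $A$ with $e^{-A}/z_0<a/4$ and $e^A/z_0>4a$, and put $\lambda=K/(6L)\to0$. Let $\mu=\theta+t/K$ with $|t|\le A$. We have $w(K)e^{\mu K}=e^t/K$ and $\sum_l(l-m)v(l)e^{\theta l}=0$. Since $v$ has a Gaussian tail, under $\nu_{\mu,K}$ we get, uniformly in $t$ and for large $L$,
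\begin{equation}\label{moments}
K\nu_{\mu,K}(K)=\frac{e^t}{z_0}+o(1),\qquad|\E Y|\le\frac CK,\qquad\E\big[Y^2e^{\lambda|Y|}\big]\le2 .
\end{equation}
For the last bound, note that the expectation tends to the variance of $v/z_0$, which is at most $\sum_ll^2e^{-l^2}+\sum_j2^{-j}<2$.

The mean of $\nu_{\mu,K}$ is $m_0+e^t/z_0+o(1)$, and it increases with $\mu$. On $\{\cC=\emptyset\}$ we have $\hat\mu=M_K(N/L)$, so $|\hat\mu-\theta|\le A/K$. Since both $n/K$ and $\sqrt n$ are $\ll nK/L$, (\ref{moments}) and Chebyshev's inequality give
\begin{equation}\label{inside}
\sup_{|\mu-\theta|\le A/K}\nu^n_{\mu,K}(E_1)\to0 .
\end{equation}
This proves the second claim in (\ref{lower}). By (\ref{moments}) we also have $\E e^{\pm\lambda Y}\le\exp(C\lambda/K+\lambda^2)$. With (\ref{gap}) this gives
\[
\nu^L_{\hat\mu,K}(\Sigma_L=N)\le\nu^L_{\hat\mu,K}(|D|\ge K/3)\le C\exp\Big(-\frac{K^2}{36L}\Big),
\]
and the first claim in (\ref{lower}) follows because $K^2\gg L$.

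Finally let $n\gg K$. The probability $\nu_{\mu,K}(K)$ increases with $\mu$. So for $|\mu-\theta|>A/K$ it lies outside $[a/(4K),4a/K]$, and Chebyshev's inequality for the binomial variable $J_n$ gives $\nu^n_{\mu,K}(E_2)\le CK/n$. Together with (\ref{inside}), this shows that $\sup_\mu\nu^n_{\mu,K}(E_1\cap E_2)\to0$. For a cutoff $K'<K$ the event $E_2$ has probability $0$. For $K\le K'\le\infty$ we have $\nu_{\mu,K'}\le\nu_{\mu,K}$ on $\{0,\dots,K\}$, whatever the weight is above $K$. Hence $E_1\cap E_2$ has uniformly vanishing probability under all the mixtures in question, while its canonical probability tends to $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{single}]
Write $N=N_L$ and $\rho_c=R_c(\rho)$. Since $\nu$ has a finite mean, there are $\delta_L\to0$ such that the set
\[
E=\big\{\zeta\in(\N^d)^{L-1}:|\Sigma_{L-1}(\zeta)-L\rho_c|\le\delta_LL,\ \max_x|\zeta(x)|\le\delta_LL\big\}
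\]
satisfies $\nu^{L-1}(E)\to1$. Uniformly in $\zeta\in E$ we have $\nu(N-\Sigma_{L-1}(\zeta))=(\kappa+o(1))L^{-b}$. Fix $\epsilon>0$ and split $\{\Sigma_L=N\}$ into three parts.

The first part consists of the configurations in which deleting some site leaves an element of $E$. That site is the unique largest one, so this part has $\nu^L$-probability $(\kappa+o(1))L^{1-b}$.

The second part consists of the other configurations with $\max_x|\eta(x)|>\epsilon L$. Its probability is at most $CL(\epsilon L)^{-b}\nu^{L-1}(E^c)=o(L^{1-b})$.

In the third part $\max_x|\eta(x)|\le\epsilon L$. Choose $\beta\in(0,1/2]$ such that $\nu$ has a finite moment of order $1+2\beta$, and put $\lambda=\beta\log L/(\epsilon L)$. For $x\ge0$ we have $e^x\le1+x+x^{1+2\beta}e^x$. By the exponential Chebyshev inequality, this part has probability at most
\[
e^{-\lambda|N|}\big(1+\lambda|\rho_c|+CL^\beta\lambda^{1+2\beta}\big)^L\le L^{-\beta|a|/\epsilon+o(1)} .
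\]
This is $o(L^{1-b})$ if $\epsilon$ is small.

Thus $\nu^L(\Sigma_L=N)\sim\kappa L^{1-b}$, and (\ref{forms}) gives the relative entropy. It also follows that, after the deletion, each $\zeta\in E$ has probability $(1+o(1))\nu^{L-1}(\zeta)$, uniformly. This proves convergence in total variation.
\end{proof}

\section{Connection to zero-range processes}

\subsection{Definition}

On a discrete torus, let site $x$ emit a particle of species $i$ at rate $g_i(\eta(x))$, and let that particle move by an irreducible, translation invariant kernel. If
\[
g_i(k)=\frac{w(k-e_i)}{w(k)}\quad\text{for }k_i\ge1,\qquad g_i(k)=0\quad\text{for }k_i=0,
\]
then the measures $\pi_{L,N}$ are stationary \cite{eh,gs}. Condition (\ref{bound}) holds, for instance, whenever the nonzero rates are bounded away from zero. The stationary mean of $g_i$ is $Z_{L,N-e_i}/Z_{L,N}$. By Corollary \ref{local} it converges to $e^{\Mb_i(\rho)}$, without any upper bound on the rates. This determines the limiting stationary currents.

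\subsection{Generic examples}

Bounded rates do not force a regular tail. For $b>d+1$ take
\[
w(k)=(1+|k|)^{-b}\exp\big(-|k|\,(1+\sin\log(1+|k|))\big).
\]
The nonzero rates lie between two positive constants, but $r^{-1}\log w(re)$ converges in no direction. The function $z$ is finite exactly on $(-\infty,0]^d$. The grand-canonical densities are bounded there, so all large densities are condensed. This model is outside the scope of \cite{g08}, and Theorems \ref{main}, \ref{bulk} and \ref{window} apply to it.

The two-species model of Evans and Hanney \cite{eh}, which is the main example in \cite{g08}, has
\[
w(k)=\Big(\frac{k_1+1}{k_1+2}\Big)^{k_2}\prod_{j=1}^{k_1}\frac j{j+b} .
\]
Here $w(k)\le C(1+k_1)^{-b}e^{-k_2/(k_1+2)}=O(|k|^{-b})$, and $L^bw(k_L)\to\Gamma(b+1)\,a_1^{-b}e^{-a_2/a_1}$ if $k_L/L\to a\in(0,\infty)^2$. Let $b>3$, and let $\rho$ exceed the mean of $\nu_0$ in both coordinates. Since $z$ is finite only on $(-\infty,0]^2$, Jensen's inequality gives $\Mb(\rho)=0$. By Proposition \ref{single}, both species condense on one and the same site, as the simulations reported in \cite{g08} had indicated.

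\subsection{Further remarks}

The exponent $2/3$ is optimal for every $d$. Given $L^{2/3}\ll n\le L$, take $I$ and $N_1$ from Theorem \ref{sharp}(b), with $K=\lfloor L^{2/3}\rfloor$ and window size $n'=\lfloor n/3\rfloor$. Let $w(k)=w_I(k_1)$ on $\N^d$, and give each of the other species density $1/(2d)$. At least half of all sites are then free of these species. Consider the event that the window of $n$ sites contains at least $n'$ free sites, and that species $1$ satisfies $E_1\cap E_2$ on the first $n'$ of them. Its canonical probability tends to $1$, because species $1$ is independent of the others. Under $\nu^n_{\mu,K'}$, given which sites are free, these sites are independent with the single-species law $\nu_{\mu_1,K'}$. So the probability of the event tends to $0$ uniformly in $\mu$ and $K'$.

Our bounds are optimal over the class of all weights, and special weights can do better. In the fluid phase the total variation rate in \cite{df} is $n/L$. For the regular tails of \cite{al} and Proposition \ref{single}, it suffices to remove one site and no truncation is needed.

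\section{Summary}

For positive product weights with any number of species, the existence of a grand-canonical measure already implies the equivalence of ensembles at all positive densities. The tail of the weight affects the speed of this convergence, which can be arbitrarily slow. After truncation, the exponents in our error bounds do not depend on the tail. The cutoff $\sqrt L$ gives approximation of $o(L)$ background sites, and mixtures describe $o(L^{2/3})$ sites of the full system. Both scales are sharp because the condensate may only be able to change its mass in large steps, which forces the background to absorb the remainder.

We have not classified the shape of the condensate beyond the power laws of Proposition \ref{single}. For weights that are not of product form we have treated only the specific relative entropy with empty boundary conditions.

\begin{thebibliography}{99}

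\bibitem{spitzer} F.~Spitzer. Interaction of Markov processes. \emph{Adv. Math.} 5 (1970), 246--290.

\bibitem{evans} M.~R.~Evans. Phase transitions in one-dimensional nonequilibrium systems. \emph{Braz. J. Phys.} 30 (2000), 42--57.

\bibitem{jmp} I.~Jeon, P.~March and B.~Pittel. Size of the largest cluster under zero-range invariant measures. \emph{Ann. Probab.} 28 (2000), 1162--1194.

\bibitem{gss} S.~Grosskinsky, G.~M.~Sch\"utz and H.~Spohn. Condensation in the zero range process: stationary and dynamical properties. \emph{J. Stat. Phys.} 113 (2003), 389--410.

\bibitem{eh} M.~R.~Evans and T.~Hanney. Phase transition in two species zero-range process. \emph{J. Phys. A} 36 (2003), L441--L447.

\bibitem{g08} S.~Grosskinsky. Equivalence of ensembles for two-species zero-range invariant measures. \emph{Stochastic Process. Appl.} 118 (2008), 1322--1350. arXiv:math-ph/0608029.

\bibitem{cg} P.~Chleboun and S.~Grosskinsky. Condensation in stochastic particle systems with stationary product measures. \emph{J. Stat. Phys.} 154 (2014), 432--465.

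\bibitem{janson} S.~Janson. Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation. \emph{Probab. Surv.} 9 (2012), 103--252.

\bibitem{al} I.~Armend\'ariz and M.~Loulakis. Thermodynamic limit for the invariant measures in supercritical zero range processes. \emph{Probab. Theory Related Fields} 145 (2009), 175--188.

\bibitem{agl} I.~Armend\'ariz, S.~Grosskinsky and M.~Loulakis. Zero-range condensation at criticality. \emph{Stochastic Process. Appl.} 123 (2013), 3466--3496.

\bibitem{bby} Q.~Berger, M.~Birkner and L.~Yuan. Collective vs.\ individual behaviour for sums of i.i.d.\ random variables: appearance of the one-big-jump phenomenon. arXiv:2303.12505.

\bibitem{df} P.~Diaconis and D.~A.~Freedman. Conditional limit theorems for exponential families and finite versions of de Finetti's theorem. \emph{J. Theoret. Probab.} 1 (1988), 381--410.

\bibitem{dz} A.~Dembo and O.~Zeitouni. Refinements of the Gibbs conditioning principle. \emph{Probab. Theory Related Fields} 104 (1996), 1--14.

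\bibitem{adg} R.~Abraham, J.-F.~Delmas and H.~Guo. Critical multi-type Galton--Watson trees conditioned to be large. \emph{J. Theoret. Probab.} 31 (2018), 757--788.

\bibitem{ht} F.~Huveneers and E.~Theil. Equivalence of ensembles, condensation and glassy dynamics in the Bose--Hubbard Hamiltonian. \emph{J. Stat. Phys.} 177 (2019), 917--935.

\bibitem{ruelle} D.~Ruelle. \emph{Statistical Mechanics: Rigorous Results}. Benjamin, New York, 1969.

\bibitem{lanford} O.~E.~Lanford. Entropy and equilibrium states in classical statistical mechanics. In \emph{Lecture Notes in Physics} 20, Springer, 1973, 1--113.

\bibitem{esseen} C.-G.~Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 290--308.

\bibitem{dm} B.~Davis and D.~McDonald. An elementary proof of the local central limit theorem. \emph{J. Theoret. Probab.} 8 (1995), 693--701.

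\bibitem{nagaev} S.~V.~Nagaev. Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7 (1979), 745--789.

\bibitem{kim} S.~Kim. Condensation criteria and fluctuation laws for zero-range measures with vanishing rates. arXiv:2612.50802.

\bibitem{csiszar} I.~Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.} 12 (1984), 768--793.

\bibitem{gs} S.~Grosskinsky and H.~Spohn. Stationary measures and hydrodynamics of zero range processes with several species of particles. \emph{Bull. Braz. Math. Soc.} 34 (2003), 489--507.

\end{thebibliography}

\end{document}
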